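\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\schubert}{\mathfrak{S}}
\newcommand{\key}{\kappa}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title[Double Edelman--Greene coefficients]{A positive rule for double Edelman--Greene coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a combinatorial rule for the double Schur expansion of an arbitrary double Stanley symmetric function, in which every term is a product of positive roots. This solves a problem of Lam, Lee and Shimozono. We pass from symmetric functions to generating polynomials for flagged reduced expressions, and we use a local relation to lift the Edelman--Greene rule to the equivariant setting. As an application, we obtain a positive Littlewood--Richardson rule for the equivariant homology of the infinite Grassmannian.
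\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%
\label{sec:introduction}

Stanley symmetric functions \cite{Sta84} are generating functions for reduced expressions, and by a theorem of Edelman and Greene \cite{EG87} their Schur coefficients count increasing tableaux. Assaf \cite{Ass17} explained their Schur positivity through dual equivalence, a system of local relations on reduced expressions. She then showed that the same structure survives when the letters of an expression bound the variables that may record them. Under this \emph{weak dual equivalence}, a class generates a key polynomial in place of a Schur function, which recovers the key positivity of Schubert polynomials due to Lascoux and Sch\"utzenberger \cite{LS90,RS95}.

Lam, Lee and Shimozono \cite{LLS21} introduced \emph{double Stanley symmetric functions} in their study of the equivariant cohomology of the infinite flag variety. The coefficients $j^w_\lambda(a)$ of these functions in the double Schur basis are the \emph{double Edelman--Greene coefficients}. Using quantum and affine Schubert calculus, Lam, Lee and Shimozono proved that $j^w_\lambda(a)$ is a polynomial with nonnegative coefficients in the differences $a_i-a_j$ with $i\prec j$, where
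\begin{equation}
  1\prec 2\prec 3\prec\cdots\prec -2\prec -1\prec 0,
  \label{e:order}
\end{equation}
and they asked for a combinatorial formula that exhibits this positivity.

Anderson \cite{And21,And23} gave a direct geometric proof of positivity and refined it. Combinatorial rules are known in special cases. Lam and Shimozono \cite{LS12} gave an equivariant Pieri rule for the homology of the affine Grassmannian. Knutson and Lederer \cite{KL15} treated products in the homology of Grassmannians equivariantly for a circle, where the $a_i$ take only two values. Gregory, Hamaker and Yu \cite{GHY24} gave a positive tableau formula, also in $K$-theory, when $w$ is vexillary. To our knowledge, no positive rule was known for general $w$ and $\lambda$.

In this paper, we give such a rule in Theorem~\ref{thm:main}. It writes $j^w_\lambda(a)$ as a sum over certain reduced expressions for $w$, each cut into three pieces, together with two paths in Bruhat order. The weight of each term is a product of differences $a_i-a_j$ with $i\prec j$. The proof does not assume positivity, and so gives a new proof of it as well.

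The difficulty is that the order \eqref{e:order} treats positive and nonpositive indices in opposite ways, and the usual formulas mix the two with cancellation. We separate them by a passage from symmetric functions to polynomials that resembles Assaf's. The diagonal of an increasing tableau serves as a flag for its arms and for its legs. When $a=0$, the arms index the strictly dominant key polynomials in a flagged generating polynomial, and so do the legs. A local relation, involving two rows and two columns, carries the resulting identity over to arbitrary $a$. The two flagged polynomials can then be expanded separately, one in the positive and one in the nonpositive parameters.

From the theory of dual equivalence we quote only the Edelman--Greene rule, and we prove the statement about key polynomials directly. The other outside ingredients are the nilCoxeter calculus of Fomin, Stanley and Kirillov \cite{FS94,FK96} and the equivariant Pieri formula. We work throughout in cohomology and do not address $K$-theory.

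%
\section{Double Stanley symmetric functions}
%
\label{sec:symmetric}

\subsection{Double Schur functions}
\label{sec:schur}

Let $a=(a_i)_{i\in\Z}$ be indeterminates, and let $S_\Z$ be the group generated by the simple transpositions $s_i$ for $i\in\Z$. Given a sequence $z=(z_1,z_2,\ldots)$, set $(x|z)^p=(x-z_1)\cdots(x-z_p)$. In particular, $(x|a)^p=(x-a_1)\cdots(x-a_p)$. We write $\partial_i$ for the divided difference in $x_i,x_{i+1}$, and $f[t_1,\ldots,t_k]$ for the Newton divided difference of a function of one variable.

The \emph{double Schubert polynomials} $\schubert_v(x;z)$, for $v\in S_\infty$, form a basis for polynomials in $x$ over $\Z[z]$; see \cite{Mac91}. We have $\partial_i\schubert_v=\schubert_{vs_i}$ if $v(i)>v(i+1)$ and $\partial_i\schubert_v=0$ otherwise. If the code $\gamma$ of $v$ is weakly decreasing, then $\schubert_v=\prod_i(x_i|z)^{\gamma_i}$.

For a symmetric function $f$ with coefficients in $\Z[a]$ and finite alphabets $x,y$, let $f(x/y)$ be the result of sending each power sum $p_k$ to $p_k(x)-p_k(y)$. Let $1^N\times w$ be obtained by adding $N$ to every letter of a reduced expression for $w$.

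\begin{definition}[\cite{LLS21}]
  For $w\in S_\Z$, the \emph{double Stanley symmetric function} $F_w$ is the symmetric function over $\Z[a]$ such that, for every $k$ and all sufficiently large $N$,
  \begin{multline*}
    F_w(x_1,\ldots,x_k/a_{1-N},\ldots,a_{k-N})\\
    =\schubert_{1^N\times w}(x_1,\ldots,x_k,a_{k+1-N},a_{k+2-N},\ldots;a_{1-N},a_{2-N},\ldots).
  \end{multline*}
  \label{def:stanley}
\end{definition}

That is, $F_w$ is the back stable double Schubert polynomial with each $x_i$ outside its symmetric part set equal to $a_i$. Let $w_\lambda$ be the grassmannian permutation of shape $\lambda$ with descent at $0$. The \emph{double Schur functions} $s_\lambda=F_{w_\lambda}$ form a basis over $\Z[a]$. With $z=(a_{1-k},a_{2-k},\ldots)$, we have
\begin{equation}
  s_\lambda(x_1,\ldots,x_k/a_{1-k},\ldots,a_0)=\frac{\det\big((x_i|z)^{\lambda_j+k-j}\big)}{\prod_{i<j}(x_i-x_j)}
  \label{e:factorial}
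\end{equation}
if $\lambda$ has at most $k$ parts, and the left side vanishes otherwise \cite{Mol09,LLS21}.

\begin{definition}[\cite{LLS21}]
  The \emph{double Edelman--Greene coefficients} are defined by
  \begin{equation}
    F_w=\sum_\lambda j^w_\lambda(a)\,s_\lambda .
  \end{equation}
  A \emph{positive root} is a difference $a_i-a_j$ with $i\prec j$.
\end{definition}

For example, we have
\begin{displaymath}
  F_{s_2s_1}=s_{(2)}+(a_1-a_2)s_{(1)},\qquad F_{s_1s_2}=s_{(1,1)}+(a_2-a_0)s_{(1)}.
\end{displaymath}
The ring involution $\theta$ given by $\theta(a_i)=-a_{1-i}$ permutes the positive roots.

\subsection{The nilCoxeter algebra}
\label{sec:nilcoxeter}

Let $u_i$, for $i\in\Z$, satisfy $u_i^2=0$ and the braid relations. For a word $\rho$, the product $u_\rho$ equals $u_w$ if $\rho$ is a reduced expression for $w$, and is zero if $\rho$ is not reduced. We allow infinite sums $\sum_w P_wu_w$ with polynomial coefficients, and we adjoin a shift $\tau$ that commutes with all variables and satisfies $\tau u_i\tau^{-1}=u_{i+1}$. Write $P^{(k)}=\tau^kP\tau^{-k}$, and write $P^*$ for the result of reversing all words in $P$.

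The elements $h_i(t)=1+tu_i$ satisfy $h_i(s)h_i(t)=h_i(s+t)$ and the Yang--Baxter equation \cite{FS94}
\begin{equation}
  h_i(s)h_{i+1}(s+t)h_i(t)=h_{i+1}(t)h_i(s+t)h_{i+1}(s).
  \label{e:YB}
\end{equation}
Define a \emph{row} by
\begin{displaymath}
  R(x)=\cdots h_1(x-a_1)\,h_0(x-a_0)\,h_{-1}(x-a_{-1})\cdots,\qquad T(x)=R(x)\tau .
\end{displaymath}
We say that the factor involving $a_j$ lies in \emph{column} $j$, and we use subscripts such as $R_{>c}$ to restrict the columns. Thus column $j$ of $R^{(k)}$ carries the letter $j+k$.

\begin{lemma}
  Set $X_c=R_{\ge c}(x_1)R^{(1)}_{\ge c}(x_2)$ and $Y_c=R_{<c}(x_1)R^{(1)}_{<c}(x_2)$. Then $\partial_1X_c=X_cu_c$ and $\partial_1Y_c=-u_cY_c$. Moreover, $T(x_1)$ and $T(x_2)$ commute.
  \label{lem:exchange}
\end{lemma}

\begin{proof}
  Both $X_c$ and $Y_c$ are products, over decreasing $j$, of the columns $C_j(x_1,x_2)=h_j(x_1-a_j)h_{j+1}(x_2-a_j)$. By \eqref{e:YB},
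  \begin{displaymath}
    C_j(x_1,x_2)\,h_j(x_2-x_1)=h_{j+1}(x_2-x_1)\,C_j(x_2,x_1).
  \end{displaymath}
  Iterate this until the extra factor leaves the support of any given permutation. We obtain $X_c(x_1,x_2)h_c(x_2-x_1)=X_c(x_2,x_1)$ and $h_c(x_2-x_1)Y_c(x_2,x_1)=Y_c(x_1,x_2)$. These give the two formulas, and show that $T(x_1)T(x_2)=X_cY_c\tau^2$ is symmetric.
\end{proof}

\begin{proposition}
  For alphabets $x$ and $y$ of size $k$, we have
  \begin{equation}
    \sum_w F_w(x/y)\,u_w=T(x_1)\cdots T(x_k)\,T(y_1)^{-1}\cdots T(y_k)^{-1}.
    \label{e:generating}
  \end{equation}
  \label{prop:generating}
\end{proposition}

\begin{proof}
  By \cite{FK96}, the series $\sum_v\schubert_v(x;z)u_v$ is the product over $i=1,2,\ldots$ of the rows $\cdots h_{i+1}(x_i-z_2)h_i(x_i-z_1)$, and it equals $1$ when $x=z$. So if $x_i=z_i$ for all $i>k$, then the product of the rows after the $k$th is inverse to the product of the first $k$ rows evaluated at $x=z$. Take $z_i=a_{i-N}$ and lower every letter by $N$. For fixed $w$ and large $N$, this gives the coefficient of $u_w$ in \eqref{e:generating} with $y_i=a_{i-N}$. These $k$ variables do not otherwise occur on either side, so they may be replaced by indeterminates.
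\end{proof}

\subsection{Hook determinants}
\label{sec:hooks}

We write $\lambda=(\alpha|\beta)$ in Frobenius notation. Here $\alpha_i=\lambda_i-i$ and $\beta_i=\lambda'_i-i$ for $1\le i\le d$, where the \emph{rank} $d$ is the number of cells on the diagonal. Set
\begin{displaymath}
  J_\lambda=\sum_wj^w_\lambda(a)\,u_w,\qquad K(x,y)=T[x,y]\,T(y)^{-1},\qquad D_\alpha(x)=\det\big((x_i|a)^{\alpha_j}\big)_{i,j\le d}.
\end{displaymath}
The elements $K(x,y)$ commute with one another and do not involve $\tau$. The following is a form of Molev's Giambelli identity for dual Schur functions \cite{Mol09}.

\begin{proposition}
  For $d\ge1$, we have
  \begin{equation}
    \det\big(K(x_i,y_j)\big)_{i,j\le d}=\sum_{(\alpha|\beta)}J_{(\alpha|\beta)}\;D_\alpha(x)\;\theta D_\beta(-y),
    \label{e:giambelli}
  \end{equation}
  where the sum is over all partitions of rank $d$.
  \label{prop:giambelli}
\end{proposition}

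\begin{proof}
  Fix $\lambda=(\alpha|\beta)$ with at most $k$ parts, and let $z$ be as in \eqref{e:factorial}. Let $M$ be the matrix with rows $1-k\le p\le0$ and columns $q\ge1-k$ whose entries are $M_{pq}=T[a_p,\ldots,a_q]$ for $p\le q$ and zero otherwise. These entries commute. Newton's formula gives
  \begin{displaymath}
    T(x)\,(x|z)^{p+k-1}=\sum_qM_{pq}\,(x|z)^{q+k-1}.
  \end{displaymath}
  Take determinants over $x_1,\ldots,x_k$ and apply the Cauchy--Binet formula. Comparing with \eqref{e:factorial} and \eqref{e:generating}, we find that $J_\lambda$ is the minor of $M_-^{-1}M$ in the columns $\lambda_i-i+1$, where $M_-$ is the square submatrix in the columns $q\le0$.

  Write $M_-^{-1}M=(I\mid B)$. By the Leibniz rule, $M_-^{-1}$ has entries $T^{-1}[a_p,\ldots,a_q]$, and so
  \begin{displaymath}
    B_{pq}=\sum_{r=p}^0T^{-1}[a_p,\ldots,a_r]\,T[a_r,\ldots,a_q]=K[a_1,\ldots,a_q;\,a_p,\ldots,a_0].
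  \end{displaymath}
  The positive columns of the minor are the $\alpha_i+1$, and the nonpositive columns it omits are the $-\beta_j$. Expanding along the columns of $I$, with the signs of the classical Giambelli identity, gives $J_\lambda=\det\big((-1)^{\beta_j}B_{-\beta_j,\alpha_i+1}\big)$. On the other hand, Newton's formula in both variables gives
  \begin{displaymath}
    K(x,y)=\sum_{p,q\ge0}(-1)^qB_{-q,p+1}\;(x|a)^p\;\theta(-y|a)^q .
  \end{displaymath}
  Two more applications of the Cauchy--Binet formula yield \eqref{e:giambelli}.
\end{proof}

%
\section{Flagged reduced expressions}
%
\label{sec:flagged}

\subsection{Dual equivalence and key polynomials}
\label{sec:keys}

An \emph{increasing tableau} is a filling of a Young diagram, in English notation, by integers that strictly increase along rows and down columns. Its \emph{word} reads the rows from right to left, beginning with the top row. Each dual equivalence class of reduced expressions contains exactly one such word, and it generates the Schur function of the corresponding shape. In our notation, this is the following.

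\begin{theorem}[\cite{EG87}; see also \cite{FG98,Ass17}]
  At $a=0$, we have $J_\lambda=\sum_Pu_{\word(P)}$, where the sum is over increasing tableaux of shape $\lambda$.
  \label{thm:EG}
\end{theorem}

If one cell of $P$ is strictly northwest of another, then their entries differ by at least two, so the corresponding generators commute. Hence $u_{\word(P)}$ may be computed from any reading order in which each cell precedes its left neighbor and its lower neighbor. We use the diagonal of $P$ as a flag.

\begin{definition}
  A \emph{flag} of rank $d$ is a sequence of integers $\bc=(c_1<\cdots<c_d)$. Its \emph{diagonal} is the word $\ell=(\ell_1,\ldots,\ell_d)$ with $\ell_i=c_i+i-1$. The \emph{flagged generating polynomial} for $\bc$ is
  \begin{equation}
    E_\bc(x)=R_{>c_1}(x_1)\,R^{(1)}_{>c_2}(x_2)\cdots R^{(d-1)}_{>c_d}(x_d).
  \end{equation}
\end{definition}

Thus $E_\bc$ generates reduced expressions cut into $d$ decreasing factors, where the $i$th factor may use only letters greater than $\ell_i$. The diagonals are precisely the sequences with $\ell_{i+1}\ge\ell_i+2$. Note that $E_\bc(y)^{-1}$ is obtained from $E_\bc(-y)^*$ by negating every $a_j$.

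Let $\Alt=\Alt_x$ denote antisymmetrization in $x_1,\ldots,x_d$. The key polynomial $\key_\gamma$ is symmetric in $x_i,x_{i+1}$ when $\gamma_i\le\gamma_{i+1}$, and it equals $x^\gamma$ when $\gamma$ is weakly decreasing \cite{RS95}. So for $\alpha$ strictly decreasing, the coefficient of $\Alt x^\alpha$ in $\Alt f$ is the coefficient of $\key_\alpha$ in $f$. The next lemma determines these key coefficients for the flagged generating polynomial. By an \emph{upper half} we mean an increasing filling of the cells $(i,j)$ with $1\le i\le d$ and $i\le j\le i+\alpha_i$, where $\alpha_1>\cdots>\alpha_d\ge0$ are its \emph{arms}.

\begin{lemma}
  At $a=0$, we have
  \begin{equation}
    \Alt\,E_\bc(x)\,u_\ell=\sum_\alpha\Alt x^\alpha\sum_Uu_{\word(U)},
  \end{equation}
  where the inner sum is over upper halves $U$ with diagonal $\ell$ and arms $\alpha$.
  \label{lem:keys}
\end{lemma}

\begin{proof}
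  At $a=0$, we have $E_\bc(x)=R_{>\ell_1}(x_1)\cdots R_{>\ell_d}(x_d)$. Sorting the terms of a row by their smallest letter gives, for $i<d$,
  \begin{displaymath}
    R_{>\ell_i}(x_i)=R_{\ge\ell_{i+1}}(x_i)+x_i\sum_{\ell_i<m<\ell_{i+1}}R_{>m}(x_i)\,u_m .
  \end{displaymath}
  Substitute this for $i=1,\ldots,d-1$ in turn. Let $n=\ell_{i+1}$. The generator $u_n$ commutes with the rows after row $i+1$, so the first summand produces the factor
  \begin{displaymath}
    R_{\ge n}(x_i)\,R_{>n}(x_{i+1})\,u_n=R_{\ge n}(x_i)\,R_{\ge n}(x_{i+1})\,u_n .
  \end{displaymath}
  This is symmetric in $x_i,x_{i+1}$, as we see by setting $u_j=0$ for $j<n$ in Lemma~\ref{lem:exchange}. No other factor involves these two variables, so $\Alt$ annihilates the term. For the last row, use $R_{>\ell_d}(x_d)=1+x_d\sum_{m>\ell_d}R_{>m}(x_d)u_m$. We obtain
  \begin{displaymath}
    \Alt\,E_\bc(x)\,u_\ell=\sum_m\Alt\big(x_1\cdots x_e\,R_{>m_1}(x_1)\cdots R_{>m_e}(x_e)\,u_{m_1}\cdots u_{m_e}\big)\,u_\ell,
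  \end{displaymath}
  where $e\in\{d-1,d\}$ and $\ell_1<m_1<\ell_2<m_2<\cdots$. These sequences $m$ are exactly the possible second diagonals of an upper half with diagonal $\ell$, and each is itself the diagonal of a flag of rank $e$. Compare coefficients of $u_w$ and use induction on the length of $w$. The factor $x_1\cdots x_e$ adds one to each of the first $e$ arms, and if $e=d-1$ then the last arm is zero.
\end{proof}

For example, if $\ell=(1,3)$, then the coefficient of $u_4u_2u_1u_3$ in $E_\bc(x)u_\ell$ at $a=0$ is $x_1(x_1+x_2)=\key_{(2,0)}+\key_{(1,1)}$. The first key polynomial corresponds to the upper half with rows $124$ and $3$, and the second is annihilated by $\Alt$.

\begin{proposition}
  At $a=0$, we have
  \begin{equation}
    \det\big(K(x_i,y_j)\big)_{i,j\le d}=\Alt_x\Alt_y\sum_\bc E_\bc(x)\,u_\ell\,E_\bc(y)^{-1},
    \label{e:flagged}
  \end{equation}
  where the sum is over all flags of rank $d$.
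  \label{prop:flagged-zero}
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:keys} to $E_\bc(x)u_\ell$, and then apply its reversal to $u_\ell E_\bc(-y)^*$. The coefficient of $\Alt x^\alpha\,\Alt(-y)^\beta$ on the right side becomes a sum over pairs of upper halves with a common diagonal and with arms $\alpha$ and $\beta$. Transposing the second half and gluing along the diagonal is a bijection from such pairs to increasing tableaux $P$ of shape $(\alpha|\beta)$. The term for $P$ reads the cells above the diagonal by rows, then the diagonal, and then the cells below the diagonal by columns, from right to left and top to bottom. It therefore equals $u_{\word(P)}$. Now apply Theorem~\ref{thm:EG} and Proposition~\ref{prop:giambelli}.
\end{proof}

\subsection{A local relation}
\label{sec:local}

We now remove the hypothesis $a=0$. Let $\sigma_j$ exchange $a_j$ and $a_{j+1}$.

\begin{definition}
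  An element $P$ is \emph{balanced at $j$} if
  \begin{equation}
    h_j(a_j-a_{j+1})\,P=(\sigma_jP)\,h_j(a_j-a_{j+1}),
    \label{e:balanced}
  \end{equation}
  and it is \emph{balanced} if this holds for every $j\in\Z$.
\end{definition}

This property is preserved by products, by inverses, by linear combinations with coefficients free of $a$, and by divided differences in other variables. By \eqref{e:YB}, with $\delta=a_j-a_{j+1}$, we have
\begin{equation}
  h_j(\delta)\,h_{j+1}(t-a_{j+1})\,h_j(t-a_j)=h_{j+1}(t-a_j)\,h_j(t-a_{j+1})\,h_{j+1}(\delta).
  \label{e:columns}
\end{equation}
Hence $T(t)$ is balanced, and so is the left side of \eqref{e:flagged}. Balanced elements are rigid in the following sense.

\begin{lemma}
  If $P=\sum_wP_wu_w$ is balanced and vanishes at $a=0$, then $P=0$.
  \label{lem:rigid}
\end{lemma}

\begin{proof}
  Otherwise, choose $w$ of minimal length with $P_w\neq0$. The coefficient of $u_w$ in \eqref{e:balanced} gives $P_w=\sigma_jP_w$ for all $j$. Since $P_w$ involves only finitely many of the $a_j$, it involves none of them, and so $P_w=0$.
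\end{proof}

\begin{theorem}
  The identity \eqref{e:flagged} holds for arbitrary $a$.
  \label{thm:flagged}
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:flagged-zero} and Lemma~\ref{lem:rigid}, it suffices to show that the right side is balanced. Set $T_c(x,y)=R_{>c}(x)\,u_c\,R_{<c}(y)\,\tau$, and let $L_\bc(y)=\prod_iR^{(i-1)}_{<c_i}(y_i)$. Commuting distant letters gives
  \begin{align*}
    T_{c_1}(x_1,y_1)\cdots T_{c_d}(x_d,y_d)&=E_\bc(x)\,u_\ell\,L_\bc(y)\,\tau^d,\\
    T(y_1)\cdots T(y_d)&=E_\bc(y)\prod_ih_{\ell_i}(y_i-a_{c_i})\,L_\bc(y)\,\tau^d .
  \end{align*}
  Since $u_ih_i(t)=u_i$, the first product times the inverse of the second is $E_\bc(x)u_\ell E_\bc(y)^{-1}$. The second product is balanced and symmetric in $y$. So it is enough to show, for each $j$, that
  \begin{displaymath}
    \Alt_x\Alt_y\sum_\bc T_{c_1}(x_1,y_1)\cdots T_{c_d}(x_d,y_d)
  \end{displaymath}
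  is balanced at $j$. By \eqref{e:columns}, each factor $T_c$ with $c\notin\{j,j+1\}$ is balanced at $j$. This disposes of the flags containing neither $j$ nor $j+1$.

  The flags containing exactly one of $j,j+1$ come in pairs that differ only in that entry. The sum $T_j(x,y)+T_{j+1}(x,y)$ is obtained from a row by replacing columns $j+1$ and $j$ with the divided difference in $t$, at $x$ and $y$, of $h_{j+1}(t-a_{j+1})h_j(t-a_j)$. By \eqref{e:columns}, it is balanced at $j$.

  Finally, suppose $c_i=j$ and $c_{i+1}=j+1$. To ease notation, rename the variables of these two rows $x_1,x_2,y_1,y_2$, and put $p=u_j$, $q=u_{j+1}$, $r=u_{j+2}$. The product of the two rows is
  \begin{displaymath}
    W=X_{j+2}(x_1,x_2)\;h_{j+1}(x_1-a_{j+1})\;pr\;h_{j+1}(y_2-a_j)\;Y_j(y_1,y_2)\,\tau^2 .
  \end{displaymath}
  Under $\Alt_x\Alt_y$, we may replace $W$ by $\frac14(x_1-x_2)(y_1-y_2)\,\partial^x_1\partial^y_1W$. By Lemma~\ref{lem:exchange} and the Leibniz rule, $\partial_1^x\partial_1^yW=-X_{j+2}\,V\,Y_j\,\tau^2$, where
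  \begin{align*}
    V&=\big(r\,h_{j+1}(x_2-a_{j+1})+q\big)\,pr\,\big(q+h_{j+1}(y_1-a_j)\,p\big)\\
     &=h_{j+2}(x_2-a_{j+1})\,qprq\,h_j(y_1-a_j).
  \end{align*}
  The braid relations give $qprq\cdot p=r\cdot qprq$ and $p\cdot qprq=qprq\cdot r$. By the first of these,
  \begin{displaymath}
    V=h_{j+2}(x_2+y_1-a_j-a_{j+1})\,qprq,
  \end{displaymath}
  which is fixed by $\sigma_j$. By the second, $h_j(\delta)V=Vh_{j+2}(\delta)$. Neither $X_{j+2}$ nor $Y_j$ involves $a_j$ or $a_{j+1}$. Moreover, $X_{j+2}$ commutes with $p$, and $Y_j$ commutes with $r$. Hence $\partial_1^x\partial_1^yW$ is balanced at $j$, as required.
\end{proof}

%
\section{Positivity of flagged polynomials}
%
\label{sec:polynomials}

\subsection{Column operators}
\label{sec:operators}

By Theorem~\ref{thm:flagged}, we may treat the arms and the legs of $\lambda$ separately. We begin by writing the coefficients of $E_\bc$ in terms of operators, in the manner of Magyar's formula for Schubert polynomials \cite{Mag98}.

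\begin{definition}
  Given a flag $\bc$, set $e_j=\#\{i\mid c_i<j\}$. A \emph{code} for $\bc$ is a finitely supported sequence $\br=(r_j)_{j\in\Z}$ with $0\le r_j\le e_j$. Its \emph{word} $\rho(\br)$ is the concatenation, over decreasing $j$, of the runs $(j,j+1,\ldots,j+r_j-1)$.
\end{definition}

For example, if $\bc=(1,3)$, then $e_2=e_3=1$ and $e_j=2$ for $j\ge4$. The code with nonzero entries $r_5=2$ and $r_2=1$ has word $(5,6,2)$.

Let $\omega_m(b)$ denote multiplication by $(x_1-b)\cdots(x_m-b)$. For $0\le r\le e$, define
\begin{equation}
  O^{e,r}(b)=\begin{cases}\partial_{r+1}\partial_{r+2}\cdots\partial_{e-1}\,\omega_{e-1}(b)&\text{if }r<e,\\ \omega_e(b)&\text{if }r=e,\end{cases}
\end{equation}
and let $\widetilde O^{e,r}(b)$ be the same product taken in the opposite order. We will also use the operators $\pi_i=\partial_i\circ(x_i-b)=1+(x_{i+1}-b)\partial_i$.

Fix $N$ such that all letters of the permutation $w$ under consideration lie in the interval $[1-N,N]$. We may then set $u_i=0$ for $i>N$ and assume that $c_1\ge1-N$.

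\begin{lemma}
  We have $E_\bc(x)=\sum_\br\Phi_{\bc,\br}\,u_{\rho(\br)}$, where the sum is over codes for $\bc$ that vanish beyond $N$, and
  \begin{equation}
    \Phi_{\bc,\br}=O_{1-N}\cdots O_{N-1}O_N(1),\qquad O_j=O^{e_j,r_j}(a_j).
  \end{equation}
  Moreover, $\Alt\,\Phi_{\bc,\br}=\Alt\,\widetilde O_N\widetilde O_{N-1}\cdots\widetilde O_{1-N}(1)$.
  \label{lem:operators}
\end{lemma}

\begin{proof}
  Regroup $E_\bc$ as the product, over decreasing $j$, of the columns
  \begin{displaymath}
    C_j=h_j(x_1-a_j)\,h_{j+1}(x_2-a_j)\cdots h_{j+e_j-1}(x_{e_j}-a_j).
  \end{displaymath}
  Fix $j$, put $e=e_j$ and $b=a_j$, and let $B=C_N\cdots C_{j+1}$. For $i<e$, rows $i$ and $i+1$ meet every column of $B$. The argument of Lemma~\ref{lem:exchange}, applied to these two rows, gives $\partial_iB=Bu_{j+i}$, and so $\pi_iB=B\,h_{j+i}(x_{i+1}-b)$.

  Expand $C_j$ according to the first factor from which we take the term $1$. If this is factor $r+1$, then the contribution to $BC_j$ is
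  \begin{multline*}
    \omega_r(b)\,B\,h_{j+r+1}(x_{r+2}-b)\cdots h_{j+e-1}(x_e-b)\,u_j\cdots u_{j+r-1}\\
    =\big(\omega_r(b)\,\pi_{r+1}\cdots\pi_{e-1}B\big)\,u_j\cdots u_{j+r-1},
  \end{multline*}
  and $\omega_r(b)\pi_{r+1}\cdots\pi_{e-1}=O^{e,r}(b)$. If there is no such factor, then the contribution is $\omega_e(b)B\,u_j\cdots u_{j+e-1}$. The first claim follows by descending induction on $j$. The second follows from the identity $\Alt(f\,\partial_ig)=\Alt(g\,\partial_if)$ for $i<d$.
\end{proof}

\subsection{Paths in Bruhat order}
\label{sec:paths}

Let $t_{ij}$ denote the transposition of $i$ and $j$. Following Sottile \cite{Sot96}, consider factorizations $v'=v\,t_{i_1j_1}\cdots t_{i_sj_s}$ with $s\ge0$, in which $i_k\le m<j_k$ for all $k$ and each transposition raises the length by one. Write $v\to_mv'$ if there is such a factorization with the $i_k$ distinct, and write $v\Rightarrow_mv'$ if there is one with the $j_k$ distinct. We use the following form of the equivariant Pieri formula.

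\begin{theorem}[\cite{Rob02,Sam24}]
  For $v\in S_\infty$ and an indeterminate $b$, we have
  \begin{equation}
    \omega_m(b)\,\schubert_v(x;z)=\sum_{v\to_mv'}\ \prod_{\substack{i\le m\\ v'(i)=v(i)}}(z_{v(i)}-b)\ \schubert_{v'}(x;z).
    \label{e:pieri}
  \end{equation}
  \label{thm:pieri}
\end{theorem}

With $z=(a_1,a_2,\ldots)$ and $b=a_k$, the factors in \eqref{e:pieri} are positive roots when $k\le0$, but need not be when $k>0$. For positive $k$, we instead multiply by $\omega_m(a_k)$ at the moment when $a_k$ is added to the front of the sequence $z$. The following definition is adapted from the substitution formulas of Bergeron and Sottile \cite{BS98} and of Samuel \cite{Sam24}.

\begin{definition}
  Given $v\in S_\infty$ and $m\ge0$, let $n>m$ be minimal with $v\in S_n$. An \emph{insertion of height $m$} transforms $v$ as follows.
  \begin{enumerate}
  \item Choose $p>m$ such that $v(p)<v(i)$ whenever $m<i<p$. Move the entry $v(p)$ left to position $m+1$, and call the result $v^\circ$.
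  \item Choose $v'\in S_{n+1}$ with $v^\circ\Rightarrow_{m+1}v'$ and $v'(m+1)=n+1$.
  \item Delete the entry $n+1$ from $v'$, add $1$ to all other entries, and insert the entry $1$ in position $p$. The result is $\tilde v$.
  \end{enumerate}
  The \emph{fixed set} of the insertion is $Q=\{v^\circ(j)\mid m+1<j\le n,\ v^\circ(j)=v'(j)\}$.
  \label{def:insertion}
\end{definition}

For example, $v=21$ has three insertions of height $0$. For $p=1$ and $v'=321$ we get $\tilde v=132$ and $Q=\varnothing$. For $p=1$ and $v'=312$ we get $\tilde v=123$ and $Q=\{1\}$. For $p=2$ and $v'=312$ we get $\tilde v=213$ and $Q=\varnothing$. Only the last two give nonzero terms in the expansion $x_1-z_1=(b-z_1)+(x_1-b)$, since the first is excluded by the condition $21\Rightarrow_1v'$: it would require the transposition $t_{13}$ to carry $213$ to $321$, whereas $213\cdot t_{13}=312$. Thus $v=21$ admits exactly the last two.

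\begin{lemma}
  We have
  \begin{equation}
    \omega_m(b)\,\schubert_v(x;z_1,z_2,\ldots)=\sum\ \prod_{i\in Q}(b-z_i)\ \schubert_{\tilde v}(x;b,z_1,z_2,\ldots),
  \end{equation}
  where the sum is over all insertions of height $m$ applied to $v$.
  \label{lem:insertion}
\end{lemma}

\begin{proof}
  Let $(\ev_qf)(x)=f(x_1,\ldots,x_{q-1},b,x_q,\ldots)$. A direct computation gives $\ev_i\pi_i=\ev_{i+1}$.

  Consider the operator $\Psi_p=\ev_1\partial_1\cdots\partial_{p-1}$. Recall that $\ev_1\schubert_{\tilde v}(x;b,z)$ vanishes if $\tilde v(1)\ne1$, and that $\ev_1\schubert_{1\times\bar v}(x;b,z)=\schubert_{\bar v}(x;z)$. It follows that $\Psi_p\schubert_{\tilde v}(x;b,z)$ vanishes unless $\tilde v(p)=1$. In that case it equals $\schubert_{\bar v}(x;z)$, where $\bar v$ is obtained by deleting the entry $1$ and lowering the others. So the coefficients we seek are those of $\Psi_p\,\omega_m(b)\schubert_v$ in the basis $\schubert_{\bar v}(x;z)$.

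  If $p\le m$, then $\Psi_p\,\omega_m(b)=0$. If $p>m$, then $\partial_1\cdots\partial_m\,\omega_m(b)=\pi_1\cdots\pi_m$ gives
  \begin{displaymath}
    \Psi_p\,\omega_m(b)\,\schubert_v=\ev_{m+1}\,\partial_{m+1}\cdots\partial_{p-1}\schubert_v .
  \end{displaymath}
  This equals $\ev_{m+1}\schubert_{v^\circ}$ if $p$ satisfies condition (1), and is zero otherwise.

  It remains to expand $\ev_q\schubert_{v^\circ}$ for $q=m+1\le n$. Let $H_n$ be the quotient of the polynomial ring in $x_1,\ldots,x_n$ over $\Z[z,b]$ that identifies each symmetric polynomial in $x_1,\ldots,x_n$ with its value at $z_1,\ldots,z_n$. The $\schubert_{\bar v}$ with $\bar v\in S_n$ form a basis of $H_n$, and the other double Schubert polynomials in these variables vanish in it. Define $H_{n+1}$ in the same way, using $z_1,\ldots,z_n,b$, and abbreviate $z_{n+1}=b$ there. The standard duality of $H_{n+1}$ reverses and negates both sets of variables, and it conjugates the indices of the basis by the longest permutation. It turns \eqref{e:pieri} into
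  \begin{equation}
    \prod_{j=q+1}^{n+1}(b-x_j)\ \schubert_{v^\circ}=\sum_{\substack{v^\circ\Rightarrow_qv'\\ v'\in S_{n+1}}}\ \prod_{\substack{q<j\le n+1\\ v'(j)=v^\circ(j)}}(b-z_{v^\circ(j)})\ \schubert_{v'} .
    \label{e:dual-pieri}
  \end{equation}

  Apply $\ev_{n+1}\partial_n\cdots\partial_q$, which maps $H_{n+1}$ to $H_n$. The operators $\pi_i'=\partial_i\circ(b-x_{i+1})$ satisfy $\ev_{i+1}\pi'_i=\ev_i$, so the left side becomes $\ev_{n+1}\pi'_n\cdots\pi'_q\schubert_{v^\circ}=\ev_q\schubert_{v^\circ}$. On the right side, there are three cases. If $n+1$ lies right of position $q$ in $v'$, then one of the divided differences annihilates $\schubert_{v'}$. If it lies left of position $q$, then the result is zero or is indexed by a permutation outside $S_n$, and so vanishes in $H_n$. If $v'(q)=n+1$, then the result is $\schubert_{\bar v}$, where $\bar v$ is $v'$ with $n+1$ deleted.

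  This gives the desired expansion in $H_n$. Both sides lie in the span of the monomials dividing $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, which injects into $H_n$. So the expansion holds for polynomials.
\end{proof}

\begin{definition}
  A \emph{sort at $i$} replaces $v$ by $vs_i$. It is allowed only when $v(i)>v(i+1)$, and it has weight $1$. A \emph{move of height $m$ at time $k$} is
  \begin{itemize}
  \item for $k\ge1$, an insertion of height $m$, with weight $\prod_{i\in Q}(a_k-a_{k+i})$;
  \item for $k\le0$, the replacement of $v$ by some $v'$ with $v\to_mv'$, with weight $\prod(a_{v(i)}-a_k)$, taken over all $i\le m$ with $v'(i)=v(i)$.
  \end{itemize}
  \label{def:moves}
\end{definition}

In both cases, the weight of a move is a product of distinct positive roots.

\begin{definition}
  Let $\br$ be a code for $\bc$. Set $m_j=e_j$ if $r_j=e_j$, and set $m_j=e_j-1$ otherwise. A \emph{path} for $(\bc,\br)$ begins at the identity permutation and performs one step for each of $k=N,N-1,\ldots,1-N$, in this order.
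  \begin{itemize}
  \item In an \emph{arm path}, step $k$ is a move of height $m_k$ at time $k$, followed by sorts at $e_k-1,e_k-2,\ldots,r_k+1$.
  \item In a \emph{leg path}, with $j=1-k$, step $k$ consists of sorts at $r_j+1,r_j+2,\ldots,e_j-1$, followed by a move of height $m_j$ at time $k$.
  \end{itemize}
  The \emph{weight} $\wt(A)$ of a path $A$ is the product of the weights of its moves. For $\alpha_1>\cdots>\alpha_d\ge0$, the path has \emph{type $\alpha$} if it ends at the permutation $v_\alpha$ that begins $\alpha_1+1,\ldots,\alpha_d+1$ and increases thereafter.
  \label{def:paths}
\end{definition}

A list of sorts is empty when $r_j\ge e_j-1$. Let $\bar\Phi_{\bc,\br}$ be the result of replacing each $a_j$ by $a_{1-j}$ in $\Phi_{\bc,\br}$.

\begin{proposition}
  The coefficient of $D_\alpha(x)$ in $\Alt\,\Phi_{\bc,\br}$ is the total weight of the arm paths of type $\alpha$. The coefficient of $D_\alpha(x)$ in $\Alt\,\bar\Phi_{\bc,\br}$ is the total weight of the leg paths of type $\alpha$.
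  \label{prop:paths}
\end{proposition}

\begin{proof}
  Use the first formula of Lemma~\ref{lem:operators} for $\Phi_{\bc,\br}$ and the second for $\Alt\,\bar\Phi_{\bc,\br}$. In both cases we start from the polynomial $1$ and apply operators with parameters $a_N,a_{N-1},\ldots,a_{1-N}$, in this order. After the operator with parameter $a_k$, expand the result in the basis $\schubert_v(x;a_k,a_{k+1},\ldots)$ if $k\ge1$, and in the basis $\schubert_v(x;a_1,a_2,\ldots)$ if $k\le0$. Each divided difference acts by a sort. Each $\omega_m(a_k)$ acts by a move, by Lemma~\ref{lem:insertion} if $k\ge1$ and by Theorem~\ref{thm:pieri} if $k\le0$. So the final coefficient of $\schubert_v(x;a_1,a_2,\ldots)$ is the total weight of the paths ending at $v$.

  The final polynomial involves only $x_1,\ldots,x_d$, so only permutations with no descent beyond $d$ occur in it. If such a permutation has an ascent at some $i<d$, then $\Alt\,\schubert_v=0$. Otherwise $v=v_\alpha$ for some $\alpha$. The code of $v_\alpha$ is $\alpha$, and so $\schubert_v=\prod_i(x_i|a)^{\alpha_i}$ and $\Alt\,\schubert_v=D_\alpha(x)$.
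\end{proof}

%
\section{Littlewood--Richardson rules}
%
\label{sec:LRR}

\subsection{The double Edelman--Greene rule}
\label{sec:rule}

We can now put the two halves back together.

\begin{definition}
  A \emph{Frobenius expression} of rank $d$ for $w$ is a triple $(\bc,\br,\br')$, where $\bc$ is a flag of rank $d$ with diagonal $\ell$ and $\br,\br'$ are codes for $\bc$, such that $\rho(\br)$, followed by $\ell$, followed by the reverse of $\rho(\br')$, is a reduced expression for $w$.
\end{definition}

For example, $w=s_2s_1s_2s_5s_4$ has two Frobenius expressions of rank $2$. They are $(5,2\mid1,4\mid2)$, with flag $(1,3)$, and $(2\mid1,5\mid2,4)$, with flag $(1,4)$.

\begin{theorem}
  Let $w\in S_\Z$, and let $\lambda=(\alpha|\beta)$ be a partition of rank $d\ge1$. Then
  \begin{equation}
    j^w_\lambda(a)=\sum_{(\bc,\br,\br')}\ \sum_{A,L}\ \wt(A)\;\theta\big(\wt(L)\big),
    \label{e:main}
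  \end{equation}
  where $(\bc,\br,\br')$ ranges over the Frobenius expressions of rank $d$ for $w$, $A$ ranges over the arm paths of type $\alpha$ for $(\bc,\br)$, and $L$ ranges over the leg paths of type $\beta$ for $(\bc,\br')$. Every term is a product of positive roots.
  \label{thm:main}
\end{theorem}

\begin{proof}
  Negating every $a_j$ in $\Phi_{\bc,\br'}$ gives $\theta\bar\Phi_{\bc,\br'}$. So by Theorem~\ref{thm:flagged} and Lemma~\ref{lem:operators}, the coefficient of $u_w$ in $\det(K(x_i,y_j))$ is
  \begin{displaymath}
    \sum_{(\bc,\br,\br')}\Alt_x\Phi_{\bc,\br}(x)\cdot\theta\big(\Alt_y\bar\Phi_{\bc,\br'}(-y)\big).
  \end{displaymath}
  By Proposition~\ref{prop:paths}, the coefficient of $D_\alpha(x)\,\theta D_\beta(-y)$ in this sum is the right side of \eqref{e:main}. By Proposition~\ref{prop:giambelli}, it is also $j^w_\lambda(a)$. The last claim holds because the weight of each move is a product of positive roots and $\theta$ permutes the positive roots.
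\end{proof}

The remaining coefficient $j^w_\varnothing$ is $1$ if $w$ is the identity and $0$ otherwise, as we see by taking $k=0$ in \eqref{e:factorial} and \eqref{e:generating}.

For example, take the permutation $w=s_2s_1s_2s_5s_4$, which is not vexillary, and $\lambda=(2,2)=(1,0\,|\,1,0)$. For the first Frobenius expression, we have $\Phi_{\bc,\br}=(x_1-a_2)(x_1+x_2-a_4-a_5)$. The arm paths have total weight $a_1+a_2-a_4-a_5$, and the leg paths have total weight $1$. For the second, the arm paths have total weight $1$, and there are two leg paths, with weights $a_1-a_{-1}$ and $a_2-a_{-3}$. Applying $\theta$ to the latter, we compute
\begin{displaymath}
  j^w_{(2,2)}(a)=(a_1-a_4)+(a_2-a_5)+(a_2-a_0)+(a_4-a_{-1}).
\end{displaymath}

The rule also bounds how often a root can occur in one term. Bounds of this kind were obtained geometrically by Anderson \cite{And21,And23}.

\begin{corollary}
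  Each $j^w_\lambda(a)$ is a sum of products of positive roots in which $a_i-a_j$ occurs at most once if $i,j>0$ or $i,j\le0$, and at most twice if $i>0\ge j$.
\end{corollary}

\begin{proof}
  In a single path, a root $a_i-a_j$ with $0<i<j$ can arise only from the move at time $i$, and one with $i>0\ge j$ only from the move at time $j$. No other roots arise, and no move repeats a root. Now $\theta$ carries roots of the first kind to roots with $i,j\le0$, and it preserves the second kind.
\end{proof}

\subsection{Equivariant homology}
\label{sec:homology}

Let $\Delta$ be the $\Z[a]$-linear coproduct for which the power sums are primitive, and define coefficients by
\begin{displaymath}
  \Delta s_\lambda=\sum_{\mu,\nu}\hat c^{\,\lambda}_{\nu,\mu}(a)\;s_\nu\otimes s_\mu .
\end{displaymath}
These are the structure constants for Molev's dual Schur functions \cite{Mol09}, and so for the Schubert basis of the equivariant homology of the infinite Grassmannian \cite{LLS21}. The rule of Knutson and Lederer \cite{KL15} computes them when the $a_i$ take one value for $i>0$ and another for $i\le0$. We obtain a positive rule for the full torus.

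\begin{corollary}
  The coefficient $\hat c^{\,\lambda}_{\nu,\mu}(a)$ vanishes unless $\mu\subseteq\lambda$. In that case, for nonempty $\nu$, it is given by the positive formula \eqref{e:main} for the permutation $w_\lambda w_\mu^{-1}$ and the partition $\nu$.
\end{corollary}

\begin{proof}
  The right side of \eqref{e:generating} is multiplicative under unions of alphabets. Hence $\Delta F_w=\sum F_v\otimes F_{v'}$, where the sum is over factorizations $w=vv'$ in which lengths add. For $w=w_\lambda$, the possible right factors are exactly the $w_\mu$ with $\mu\subseteq\lambda$. Therefore $\hat c^{\,\lambda}_{\nu,\mu}=j^{\,w_\lambda w_\mu^{-1}}_\nu$, as observed in \cite{LLS21}, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
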